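\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\s}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\blank}{\square}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title{Drift and universal cycles for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{universal cycle} for $S_n$ is a cyclic word of length $n!$ in which each order
pattern of length $n$ occurs exactly once among consecutive letters. Its patterns trace
an Euler tour of a digraph introduced by Chung, Diaconis and Graham, and it has been
conjectured that every Euler tour arises in this way.

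Our main result is that this conjecture is false for every $n\geq4$, and true for
$n\leq3$. The obstruction is \emph{drift}, in the sense of Abrams, Babson, Landau, Landau
and Pommersheim. We also show that the counterexamples are rare: for large $n$ their
proportion among all tours lies between $\exp(-Cn!)$ and $\exp(-n!/n^5)$.

Finally, we prove that there are at least $2^{(1/16-o(1))n!}$ universal cycles on the
smallest possible alphabet, which has $n+1$ letters. The previous lower bound was
exponential in $(n-1)!$. The new one determines the order of the logarithm of this number,
which J.~R.~Johnson had left open.
\end{abstract}

\maketitle

Read the cyclic word $123143$ three letters at a time. The relative orders that appear are
$$123,\ 231,\ 213,\ 132,\ 321,\ 312,$$
so each permutation of length three occurs once. A cyclic word that does the same for
$S_n$ is called a \emph{universal cycle}. F.~Chung, P.~Diaconis and R.~Graham \cite{cdg}
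introduced these words as analogues of de Bruijn cycles. They proved that $6n$ distinct
letters are enough, and J.~R.~Johnson \cite{johnson} reduced this to $n+1$, which is
optimal for $n\geq3$.

De Bruijn cycles correspond exactly to Euler tours of the de Bruijn digraph. For
permutations there is a similar digraph $G_{n-1}$, with vertex set $S_{n-1}$ and edge set
$S_n$, often called the clustered graph of overlapping permutations. Every universal cycle
determines an Euler tour of $G_{n-1}$. In the other direction, a tour only prescribes
inequalities between the letters of a cyclic word, and one has to know that these are
consistent. Two basic questions therefore arise.

\begin{question}\label{q1}
Does every Euler tour of $G_{n-1}$ come from a universal cycle?
\end{question}
\begin{question}\label{q2}
How large is the number $U(n)$ of universal cycles on $n+1$ letters?
\end{question}

Question \ref{q1} goes back to \cite{cdg}, and the answer has been conjectured to be yes.
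This is Conjecture 6.3 in the paper of R.~Kirsch, C.~Sibley and E.~Sprangel \cite{kss},
and S.~Kitaev and D.~Qiu \cite[Section 2.4]{kq} still record it as a conjecture in 2026.
It is known that every tour comes from a non-cyclic word, and that suitably chosen tours
come from cyclic ones; see \cite{cdg,klss,kss}. Our main theorem (Theorem \ref{main})
settles the question for every $n$: the answer is yes if and only if $n\leq3$.

The idea comes from dynamics. A.~Abrams, E.~Babson, H.~Landau, Z.~Landau and
J.~Pommersheim \cite{abllp} used the same digraph to describe the distributions of order
patterns of measure preserving interval maps. They found that some loops \emph{drift}: each
trip around the loop pushes a certain entry in a fixed direction, which no measure
preserving map can do. A periodic word cannot do it either. To disprove the conjecture we
need a loop that drifts although it contains every pattern, including the increasing and
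the decreasing one. We obtain it by recording the rank of the drifting entry at each
vertex. This turns the problem into that of finding an Eulerian digraph lying over
$G_{n-1}$, and such digraphs can be built by induction on $n$.

Drift also explains why the conjecture is nearly true. Along a random path it dies out
after $O(n^2\log n)$ steps. From this we deduce (Theorem \ref{random}) that the proportion
$p_n$ of tours that come from no universal cycle satisfies
$$\exp(-Cn!)\leq p_n\leq\exp(-n!/n^5)$$
for large $n$.

For Question \ref{q2}, the best bounds we know of are Johnson's
\cite[Theorem 2]{johnson},
\begin{equation}\label{eq:johnson}
420^{(n-1)!/24}\leq U(n)\leq(n+1)2^{n!-n},
\end{equation}
and he left open where the truth lies. In Theorem \ref{count} we show that $U(n)$ is
exponential in $n!$, so that the upper bound has the correct shape. We do not determine
the base of the exponential.

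Section \ref{gen} fixes notation and states Theorem \ref{count}. Section \ref{driftsec}
identifies drift as the only obstruction to realizing a tour, and Section \ref{mainsec}
proves the main theorem. Random tours are treated in Section \ref{randomsec}. Section
\ref{countproof} proves Theorem \ref{count}, and Section \ref{open} lists some remaining
questions.

\section{Generalities}\label{gen}

We collect here the basic definitions and a counting lemma that will be used twice.
Throughout, $n\geq2$ and $[n]=\{1,\dots,n\}$, and permutations are written as words.

\subsection*{The digraph}
The \emph{pattern} of a list $y_1,\dots,y_n$ of distinct numbers is the $\s\in S_n$ for
which $\s_i<\s_j$ exactly when $y_i<y_j$. For $\s\in S_n$, let $\rho\s$ and $\rho'\s$ be
the patterns of its first and of its last $n-1$ entries. The digraph $G_{n-1}$ has vertex
set $S_{n-1}$, and each $\s\in S_n$ is an edge from $\rho\s$ to $\rho'\s$.

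An edge leaving $v$ is specified by placing a new last entry in one of the $n$ gaps
determined by the values of $v$. So every vertex has outdegree $n$, and likewise indegree
$n$. Writing any two patterns one after the other, with disjoint values, shows that
$G_{n-1}$ is strongly connected.

Paths are directed and may repeat edges. A \emph{loop} is a closed path. A \emph{tour} is
a loop that uses each edge exactly once, considered up to rotation.

\subsection*{Universal cycles}
A \emph{window} of a cyclic word is a block of $n$ consecutive letters. A \emph{universal
cycle} is a cyclic word of $n!$ integers in which each window has distinct letters and
each $\s\in S_n$ is the pattern of exactly one window. The successive patterns form a tour
of $G_{n-1}$, and a tour obtained in this way is \emph{realizable}. Let $U(n)$ be the
number of universal cycles with letters in $[n+1]$, up to rotation.

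\begin{thm}\label{count}
As $n\to\infty$ we have $U(n)\geq2^{(1/16-o(1))n!}$. Hence, by \eqref{eq:johnson},
$\log U(n)=\Theta(n!)$.
\end{thm}

The proof is a direct construction which does not use drift, and we postpone it to Section
\ref{countproof}.

\subsection*{Transition systems}
A digraph is \emph{Eulerian} if it is connected and each vertex $v$ has indegree equal to
its outdegree $d_v\geq1$. The BEST theorem \cite{best} says that the number of its tours
is $\prod_v(d_v-1)!$ times the number of spanning trees directed toward a fixed vertex. In
particular it is at least $\prod_v(d_v-1)!$.

A \emph{transition system} is a permutation $\pi$ of the edges such that $\pi(e)$ always
starts where $e$ ends. There are $\prod_v d_v!$ transition systems. The cycles of $\pi$ are
its \emph{circuits}, and tours are the systems with one circuit. A \emph{switch} exchanges
the values of $\pi$ on two edges that end at the same vertex.

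\begin{lem}\label{switch}
Let $D$ be an Eulerian digraph with $N$ edges, let $k\in[N]$, and suppose that $X$ of its
transition systems have at most $k$ circuits. Then $D$ has at least $XN^{-2k}$ tours. If
all $d_v\leq2$, it has at least $X(3N/k)^{-k}$ tours.
\end{lem}

\begin{proof}
If a system has several circuits then two of them share a vertex, and a switch there
merges them. So each of the $X$ systems is within $k$ switches of a tour. At most $N^{2k}$
systems are within $k$ switches of a given tour. If all $d_v\leq2$, such a system is
determined by the set of vertices at which it differs from the tour, and there are at most
$\sum_{i\leq k}\binom Ni\leq(3N/k)^k$ choices for this set.
\end{proof}

\section{Drift}\label{driftsec}

Let $e_1,\dots,e_\ell$ be a path in $G_{n-1}$. We regard $e_t$ as a total order on the
window of \emph{positions} $t,\dots,t+n-1$. For distinct positions $i,j$ in this window,
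write $i\prec j$ if entry $i-t+1$ of $e_t$ is smaller than entry $j-t+1$. Consecutive edges
agree on their overlap, so this does not depend on $t$. The transitive closure of $\prec$
is the poset of the path, as defined in \cite[Section 3]{abllp}.

A \emph{rising chain} is a sequence of positions $i_0<i_1<\cdots$ with
$i_0\prec i_1\prec\cdots$. A \emph{falling chain} is defined in the same way with $\succ$
in place of $\prec$. The steps of a chain have size at most $n-1$. We always extend a tour
periodically, so that its positions are all the integers.

\begin{dfn}
A tour \emph{drifts} if it has an infinite rising chain or an infinite falling chain.
\end{dfn}

This is the notion of \cite[Section 4]{abllp} in a form suited to tours. In the next
proof, the passage to an acyclic digraph is the method of \cite{cdg}, and the removal of
backtracking is adapted from \cite[Section 3]{abllp}.

\begin{prop}\label{criterion}
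A tour is realizable if and only if it does not drift.
\end{prop}

\begin{proof}
A periodic word takes finitely many values, so a realizable tour does not drift.

For the converse, form a digraph on $\Z/n!\Z$ with an arc from $i$ to $j$, labeled by the
step $j-i$, for each relation $i\prec j$. If it is acyclic, number its vertices so that the
numbers increase along arcs. The resulting cyclic word realizes the tour.

Otherwise choose a loop with as few arcs as possible. Suppose that two cyclically
consecutive steps have opposite signs. They come from positions $i\prec j\prec k$ with $i$
and $k$ on the same side of $j$. These positions lie in one window, on which $\prec$ is a
total order. Hence $i\prec k$, and the loop can be shortened. So all steps have the same
sign. If they are positive, repeating the loop gives an infinite rising chain. If they are
negative, repeating it backward gives an infinite falling chain.
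\end{proof}

\begin{lem}\label{small}
For $n\leq3$ no tour of $G_{n-1}$ drifts.
\end{lem}

\begin{proof}
For $n=2$ the only tour is realized by the word $12$. Let $n=3$. Replacing each entry $a$
by $4-a$ takes tours to tours and falling chains to rising chains, so it is enough to rule
out an infinite rising chain.

Suppose there is one. Translate so that it starts at a negative position and the window
$(1,2,3)$ has pattern $321$. The chain contains at most one of the positions $1,2,3$, and
it meets every pair of consecutive positive or zero positions. So it contains $0$, $2$ and
$4$. It follows that $(0,1,2)$ has pattern $132$ and $(2,3,4)$ has pattern $213$.

The same argument one period later puts $6$ in the chain, so $4\prec6$. Thus $(4,5,6)$ has
pattern $123$, $132$ or $213$, and the last two have been used. But then $3\prec4\prec5$,
so both $(3,4,5)$ and $(4,5,6)$ have pattern $123$. This is impossible in a tour.
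\end{proof}

\begin{example}\label{four}
The edges $e_1,\dots,e_{24}$ in Table \ref{tab} form a tour of $G_3$. (The numbers $r_t$
will be used in the next section.) Suppose that a word $u$ of period $24$ has pattern $e_t$
on $u_t,\dots,u_{t+3}$ for all $t$. The edges with $t=2,5,8,11,14,16,19,22,24$ give, in
turn, the nine inequalities
$$u_2<u_5<u_8<u_{11}<u_{14}<u_{16}<u_{19}<u_{22}<u_{24}<u_{26}.$$
Since $u_{26}=u_2$, the tour is not realizable.
\end{example}

\begin{table}[ht]
$$
\begin{array}{c|cccccccc}
t&1&2&3&4&5&6&7&8\\
e_t&1234&1342&3412&4132&1432&4321&4312&3124\\
r_t&2&1&1&1&1&1&2&3\\ \hline
t&9&10&11&12&13&14&15&16\\
e_t&2341&3421&3214&3142&1324&3241&2314&2143\\
r_t&3&3&3&3&3&2&3&2\\ \hline
t&17&18&19&20&21&22&23&24\\
e_t&1423&4231&2413&4123&1243&2431&4213&2134\\
r_t&2&1&2&2&2&1&2&2
\end{array}
$$
\caption{A tour of $G_3$ that drifts. The number $r_t$ is the rank of the drifting entry
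among the first three entries of $e_t$.}
\label{tab}
\end{table}

\section{Unrealizable tours}\label{mainsec}

The aim of this section is to extend Example \ref{four} to every larger $n$.

\begin{thm}\label{main}
Every tour of $G_{n-1}$ is realizable if and only if $n\leq3$. Moreover, there is a
constant $C$ such that for every $n\geq4$ at least $(n!)^{(n-1)!}\exp(-Cn!)$ tours are not
realizable.
\end{thm}

\subsection*{Markings}
We first put the drifting entry into the digraph.

\begin{dfn}
A \emph{marking} of order $n$ is a pair of functions $\alpha,\beta:S_n\to[n-1]$ with the
following property. For $\s\in S_n$, let $\mu(\s)$ be the $\alpha(\s)$-th smallest of
$\s_1,\dots,\s_{n-1}$, and let $\nu(\s)$ be the $\beta(\s)$-th smallest of
$\s_2,\dots,\s_n$. Then
\begin{equation}\label{eq:mark}
\mu(\s)\leq\nu(\s).
\end{equation}
The \emph{marked digraph} $M$ has edge set $S_n$, with $\s$ running from
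$(\rho\s,\alpha(\s))$ to $(\rho'\s,\beta(\s))$. Its vertices are the pairs that occur in
this way. The marking is \emph{good} if $M$ is Eulerian and has a loop whose length is
congruent to $1$ modulo $n$.
\end{dfn}

Forgetting the second coordinate of each vertex turns distinct tours of $M$ into distinct
tours of $G_{n-1}$.

\begin{lem}\label{marked}
No tour of a marked digraph is realizable.
\end{lem}

\begin{proof}
Suppose that the periodic word $u$ realizes a tour $(e_t)$ of $M$. Let $z_t$ be the
$\alpha(e_t)$-th smallest of $u_t,\dots,u_{t+n-2}$. Since $\beta(e_t)=\alpha(e_{t+1})$,
condition \eqref{eq:mark} says that $z_t\leq z_{t+1}$. Being periodic, the sequence $(z_t)$
is constant. Now $z_t$ and $z_{t+1}$ are letters of the same window, so they occupy the
same position. This one position then lies in $[t,t+n-2]$ for all $t$, which is absurd.
\end{proof}

\begin{lem}\label{base}
There is a good marking of order $4$.
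\end{lem}

\begin{proof}
In Table \ref{tab} put $\alpha(e_t)=r_t$ and $\beta(e_t)=r_{t+1}$, with $r_{25}=r_1$. Then
$\nu(e_t)=\mu(e_t)+1$ for the nine values of $t$ listed in Example \ref{four}, and
$\nu(e_t)=\mu(e_t)$ for the other fifteen. So this is a marking, and $e_1,\dots,e_{24}$ is
a tour of its digraph. The edges $e_5$ and $e_{22}$ both start at $(132,1)$, which gives a
loop of length $17$.
\end{proof}

\subsection*{Inserting a maximum}
For $\s\in S_k$ and $p\in[k+1]$, let $\s^{(p)}\in S_{k+1}$ be obtained by inserting $k+1$
so that it occupies position $p$. Each element of $S_{k+1}$ has exactly one such
expression. For $\s\in S_n$ we have
\begin{equation}\label{eq:insert}
\rho(\s^{(p)})=\begin{cases}(\rho\s)^{(p)}&p\leq n,\\ \s&p=n+1,\end{cases}
\qquad
\rho'(\s^{(p)})=\begin{cases}\s&p=1,\\ (\rho'\s)^{(p-1)}&p\geq2.\end{cases}
\end{equation}
Inserting a largest letter periodically is a familiar way to build universal cycles; see
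\cite{rw}. It suits our purpose because it does not change the rank of the drifting entry.

\begin{lem}\label{step}
Let $(\alpha,\beta)$ be a good marking of order $n$. Then
$$
\alpha'(\s^{(p)})=\begin{cases}\alpha(\s)&p\leq n,\\ \mu(\s)&p=n+1,\end{cases}
\qquad
\beta'(\s^{(p)})=\begin{cases}\mu(\s)&p=1,\\ \beta(\s)&p\geq2\end{cases}
$$
define a good marking of order $n+1$.
\end{lem}

\begin{proof}
The entry of $\s^{(p)}$ selected by $\alpha'$ is $\mu(\s)$ for every $p$. The entry selected
by $\beta'$ is $\mu(\s)$ if $p=1$ and $\nu(\s)$ otherwise. So $(\alpha',\beta')$ is a
marking. Let $M$ and $M'$ be the two marked digraphs.

We describe $M'$ as a quotient of a simpler digraph $N$. The vertices of $N$ are the pairs
$(z,p)$, with $z$ a vertex of $M$ and $p\in[n]$, together with a vertex $\hat\s$ for each
$\s\in S_n$. If $\s$ runs from $z$ to $z'$ in $M$, then $N$ has the edges
\begin{align*}
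\s^{(1)}&:(z,1)\to\hat\s,\\
\s^{(p)}&:(z,p)\to(z',p-1)\qquad(2\leq p\leq n),\\
\s^{(n+1)}&:\hat\s\to(z',n).
\end{align*}
Thus $N$ is the product of $M$ with a directed $n$-cycle, in which the edges from level $1$
to level $n$ have been subdivided. Indegrees equal outdegrees in $N$. Since $M$ is strongly
connected and has a loop of length $1$ modulo $n$, any two of its vertices are joined by
paths of every length modulo $n$. Hence $N$ is strongly connected.

By \eqref{eq:insert}, the assignments
$$((v,r),p)\mapsto(v^{(p)},r),\qquad\hat\s\mapsto(\s,\mu(\s))$$
define a map of digraphs $N\to M'$ which is the identity on edges. So $M'$ is obtained from
$N$ by identifying vertices, and it is Eulerian.

It remains to find the loop. Give $(z,p)$ level $p$ and give $\hat\s$ level $0$. Each edge
of $N$ lowers the level by $1$ modulo $n+1$. Choose $\s$ with $\s_n=n$. Then
$\s=(\rho\s)^{(n)}$ and $\mu(\s)=\alpha(\s)$, so the vertices $\hat\s$ and
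$((\rho\s,\alpha(\s)),n)$ have the same image in $M'$. A path in $N$ from the first to the
second has length $1$ modulo $n+1$, and its image is a loop.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\leq3$, use Lemma \ref{small} and Proposition \ref{criterion}. For $n\geq4$, Lemmas
\ref{base} and \ref{step} give a good marking of order $n$. Its digraph $M$ has a tour, and
by Lemma \ref{marked} none of its tours is realizable.

To count these tours, let $a_n$ be the mean of $\alpha(\s)$ for uniformly random
$\s\in S_n$. We have $\mu(\s)=\alpha(\s)+1$ if $\s_n\leq\alpha(\s)$, and
$\mu(\s)=\alpha(\s)$ otherwise. The first case requires $\s_n\leq\sqrt n$ or
$\alpha(\s)>\sqrt n$, so it has probability at most $(1+a_n)/\sqrt n$. The formula for
$\alpha'$ therefore gives
$$1+a_{n+1}\leq(1+a_n)(1+n^{-3/2}),$$
and the sequence $(a_n)$ is bounded.

For $v\in S_{n-1}$ let $d_{v,r}$ be the number of edges of $M$ leaving $(v,r)$, so that
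$\sum_rd_{v,r}=n$. The multinomial theorem, applied to $(\sum_r2^{-r})^n\leq1$, gives
$$\prod_rd_{v,r}!\geq n!\prod_r2^{-rd_{v,r}}.$$
Also $(d-1)!\geq2^{-d}d!$ for $d\geq1$, and $\sum_{v,r}rd_{v,r}=a_nn!$. By the BEST
theorem, $M$ has at least $(n!)^{(n-1)!}2^{-(1+a_n)n!}$ tours.
\end{proof}

\begin{rem}
It is observed in \cite[Section 6]{kss} that a counterexample to the conjecture yields a
\emph{graph} universal cycle which lists the permutations in an order that no universal
cycle achieves. By Theorem \ref{main}, such graph universal cycles exist.
\end{rem}

\section{Random tours}\label{randomsec}

We now show that almost every tour is realizable. Recall that $p_n$ is the proportion of
tours of $G_{n-1}$ that are not.

\begin{thm}\label{random}
For all sufficiently large $n$ we have $\exp(-Cn!)\leq p_n\leq\exp(-n!/n^5)$.
\end{thm}

We study the random walk on $G_{n-1}$ first, then a random transition system, and finally
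we condition on having a single circuit.

\subsection*{The random walk}
The walk starts at a uniformly random vertex $v_0$ and follows uniformly random outgoing
edges through $v_1,v_2,\dots$. It is stationary. At each step the new position falls into a
uniformly random one of the $n$ gaps determined by the preceding $n-1$ positions.

Call a path \emph{blocking} if no rising or falling chain leads from its first $n-1$
positions to its last $n-1$ positions. Such paths play the part of the totally driftless
loops of \cite{abllp}. An infinite chain cannot skip $n-1$ consecutive positions, so a tour
that contains a blocking path does not drift. Put $L=\lceil3n^2\log n\rceil$.

\begin{lem}\label{block}
The first $L$ steps of the random walk form a blocking path with probability $1-O(n^{-2})$.
\end{lem}

\begin{proof}
Say that a position is \emph{reached} if it ends a rising chain, possibly with one term,
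that starts in $[n-1]$. A position $j\geq n$ is reached exactly when it lies above a
reached position among the preceding $n-1$. By induction on $j$, the reached positions form
an upper set for $\prec$ in each block of $n-1$ consecutive positions. So if $k$ of the
$n-1$ positions preceding $j$ are reached, then exactly $k$ of the $n$ gaps make $j$
reached.

The probability $q_j$ that $j$ is reached therefore satisfies
$$q_j=\frac{q_{j-1}+\dots+q_{j-n+1}}{n}\qquad(j\geq n).$$
By induction, $q_j\leq(1-1/n)^{\lfloor(j-1)/(n-1)\rfloor}$, which is $O(n^{-3})$ for $j>L$.
Sum over the last $n-1$ positions, and treat falling chains in the same way.
\end{proof}

\begin{lem}\label{repeat}
For large $n$, the probability that the random walk repeats a vertex within $n^{10}$ steps
is at most $n^{-10}$.
\end{lem}

\begin{proof}
By stationarity it suffices to show that $\Pr(v_k=v_0)\leq2^{1-\sqrt n/2}$ for all
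$k\geq1$. Put $s=\lfloor\sqrt n\rfloor$.

Suppose that $k\geq s$, and condition on the first $k-s$ steps. The vertex $v_k$ orders
$n-1-s$ old positions and $s$ new ones. If $v_k=v_0$, each new position must fall into a
prescribed one of the intervals determined by those old positions. When it is placed, that
interval contains at most $s$ of the preceding $n-1$ positions, and so at most $s+1$ gaps.
Hence $\Pr(v_k=v_0)\leq((s+1)/n)^s$, which is small enough.

Suppose that $k<s$. If $v_k=v_0$, then the first and the last $n-1-k$ entries of $v_0$ have
the same pattern. So the pairs of positions $(2kj+1,2kj+2)$ contained in $[n-1]$ are all
ascents or all descents of $v_0$. These pairs are disjoint and there are at least
$\sqrt n/2$ of them, which gives the bound.
\end{proof}

\subsection*{From walks to tours}
We use Azuma's inequality \cite{azuma}: a martingale with $N$ increments, each of absolute
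value at most $b$, ends at least $\lambda$ below its initial value with probability at most
$\exp(-\lambda^2/(2Nb^2))$. Its application to random permutations follows B.~Maurey
\cite{maurey}.

\begin{proof}[Proof of Theorem \ref{random}]
There are $(n!)^{(n-1)!}$ transition systems of $G_{n-1}$, so the lower bound follows from
Theorem \ref{main}.

Let $\pi$ be a uniformly random transition system and $e$ an independent uniformly random
edge. The restrictions of $\pi$ to different vertices are independent uniform bijections.
So, up to its first repeated vertex, the path $e,\pi(e),\pi^2(e),\dots$ has the law of the
random walk.

By Lemma \ref{repeat}, the length $\ell(e)$ of the circuit through $e$ exceeds $n^{10}$
with probability at least $1-n^{-10}$. The expected number of circuits is thus
$n!\,\Ex[1/\ell(e)]\leq2n!/n^{10}$. At least half of all systems have at most
$k=\lceil4n!/n^{10}\rceil$ circuits, and Lemma \ref{switch} gives
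\begin{equation}\label{eq:tour}
\Pr(\pi\text{ is a tour})\geq\tfrac12(n!)^{-2k}\geq\exp(-n!/n^8).
\end{equation}

Let $Z$ be the number of edges $e$ for which $e,\pi(e),\dots,\pi^{L-1}(e)$ is blocking. By
Lemmas \ref{block} and \ref{repeat}, $\Ex Z\geq n!/2$. A switch affects only those paths
that use one of two edges, so it changes $Z$ by at most $2L$. Reveal the $n!$ values of
$\pi$ one at a time. Given two possibilities for the next value, a switch matches the
completions of the one bijectively with the completions of the other. So the conditional
expectations of $Z$ form a martingale with increments at most $2L$ in absolute value, and
$$\Pr(Z=0)\leq\exp\left(-\frac{n!}{32L^2}\right).$$
By Proposition \ref{criterion} an unrealizable tour drifts, so it has $Z=0$. Dividing by
\eqref{eq:tour}, we obtain $p_n\leq\exp(n!/n^8-n!/(32L^2))\leq\exp(-n!/n^5)$ for large $n$.
\end{proof}

Combining the theorem with \eqref{eq:tour} gives a count with no restriction on the
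alphabet.

\begin{cor}
The number of cyclic orderings of $S_n$ that come from universal cycles is
$(n!)^{(n-1)!}\exp(-o(n!))$.
\end{cor}

\section{Proof of Theorem \ref{count}}\label{countproof}

Put $m=n-1$, and assume that $m$ is large. Like Johnson \cite{johnson}, we start from $m!$
loops of length $n$ which together contain each pattern once, and we link them. He links
them along a tree. We choose the loops so that of order $n!$ links are available, and then
use nearly arbitrary subsets of the links.

\subsection*{Boards}
A \emph{board} is an arrangement of the letters $1,\dots,m$ and one blank $\blank$ in the
positions $1,\dots,m+1$. Its \emph{type} is the element of $S_m$ obtained by deleting the
blank. Two boards are \emph{adjacent} if they differ by exchanging the blank with a letter.
A \emph{transversal} is a set containing exactly one board of each type. Connectedness of
a set of boards refers to adjacency within that set. Up to notation, adjacency of boards of
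different types is Johnson's relation of linkability.

\begin{lem}\label{reduce}
If some connected transversal contains $E$ adjacent pairs, then $U(n)\geq2^E(3n)^{-m!}$.
\end{lem}

\begin{proof}
For a board $x$, let $c(x)$ be the word which lists the positions of $1,\dots,m$ in $x$ and
ends with $m+2$. It has $n$ distinct letters in $[n+1]$, and its pattern is the inverse of
the type of $x$, followed by $n$. So as $x$ runs through the transversal, the rotations of
the words $c(x)$ have each pattern in $S_n$ exactly once.

Make these $n!$ words the edges of a digraph $D$, each running from its first $n-1$ letters
to its last $n-1$ letters. Distinct tours of $D$ spell distinct universal cycles. The
rotations of each $c(x)$ form a loop, and these loops partition the edges. A vertex omits
only two letters of $[n+1]$, so it has outdegree at most $2$ and lies on at most two of the
loops. If $x$ and $y$ are adjacent, then $c(x)$ and $c(y)$ differ in one place, so their
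loops share a vertex. Thus $D$ is Eulerian and has at least $2^E$ transition systems.

Every circuit has length at least $n$, because the letters of an edge are distinct. So each
system has at most $m!$ circuits, and Lemma \ref{switch} applies with $N=n!$ and $k=m!$.
\end{proof}

\subsection*{A small skeleton}
A \emph{descent} of a permutation $w$ is an index $i$ with $w_i>w_{i+1}$, and $\maj(w)$ is
the sum of the descents. For $a\in\Z/m\Z$ put
$$C_a=\{w\in S_m\mid\maj(w)\equiv a\pmod m\}.$$
The \emph{shift} adds $1$ to every letter modulo $m$. It changes only the comparisons that
involve the letter $m$, and it lowers $\maj$ by $1$ modulo $m$. It also acts on boards,
preserving adjacency. The next lemma is due to V.~I.~Levenshtein \cite{lev}; we include the
short proof.

\begin{lem}\label{perfect}
Every word of $m-1$ distinct letters of $[m]$ is a subsequence of exactly one element of
$C_a$. In particular $|C_a|=(m-1)!$.
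\end{lem}

\begin{proof}
After shifting, the missing letter is $m$. Suppose that the word has $d$ descents. Insert
$m$ at the end, then in the descents from right to left, then at the start, and then in the
ascents from left to right. These insertions increase $\maj$ by $0$, by $1,\dots,d$, by
$d+1$, and by $d+2,\dots,m-1$, respectively.
\end{proof}

For $w\in S_m$ and $i\in[m-1]$ define the board
$$w[i]=w_1\cdots w_{i-1}\,\blank\,w_{i+1}\cdots w_m\,w_i.$$
It is adjacent to $w\blank$, and its type is $w$ with $w_i$ moved to the end. Applying Lemma
\ref{perfect} to the first $m-1$ letters of a type, we see that
$$\Lambda_a=\{w\blank\mid w\in C_a\}\cup\{w[i]\mid w\in C_a,\ i\in[m-1]\}$$
is a transversal. We call the boards $w\blank$ with $w\in C_a$ its \emph{centers}. If
$w,w'\in C_a$ differ by exchanging the entries in positions $i,j\in[m-1]$, then
$\Lambda_a$ contains the hexagon
\begin{equation}\label{eq:hex}
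w\blank,\quad w[i],\quad w'[j],\quad w'\blank,\quad w'[i],\quad w[j].
\end{equation}

\begin{lem}\label{transp}
Let $m\geq8$. Any two elements of $C_a$ with the same last letter are joined within $C_a$
by a sequence of exchanges of two entries, none involving the last position.
\end{lem}

\begin{proof}
Shift so that the last letter is $m$, and delete it. We must join any two elements of
$S_{m-1}$ whose values of $\maj$ are congruent modulo $m$, keeping the residue fixed.

\emph{Step 1: equal descent sets.} The permutations with a given descent set are the linear
extensions of a poset on the positions. Any two linear extensions of a poset are joined,
through linear extensions, by exchanges of consecutive values.

\emph{Step 2: equal values of $\maj$.} Let $D\neq D'$ be subsets of $[m-2]$ with the same
sum. List their elements in decreasing order as $d_1,d_2,\dots$ and $d'_1,d'_2,\dots$,
padded with zeros. Let $p$ be least with $d_p<d'_p$, and let $q$ be greatest with
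$d_q>d'_q$. Put $i=d_p+1$ and $j=d_q$. By the choice of $p$ and $q$ we have $i\notin D$ and
$j-1\notin D$. So in any permutation with descent set $D$, position $i$ is a local minimum
and position $j$ is a local maximum.

These positions are not adjacent. Indeed $i=j+1$ would give $p=q$, while $i=j-1$ would give
$q<p$ and $d'_q\leq i\leq d'_p$. Choose a permutation with descent set $D$ that has $1$ in
position $i$ and $m-1$ in position $j$. Exchanging these entries replaces $d_p$ by $d_p+1$
and $d_q$ by $d_q-1$. This preserves $\maj$ and lowers $\sum_h|d_h-d'_h|$ by $2$. Now use
Step 1 and induction.

\emph{Step 3: values $b$ and $b+m$.} Here $0\leq b\leq\binom{m-1}2-m$. The set
$[m-2]\setminus\{3,m-3\}$ has sum $\binom{m-1}2-m$, and each of its elements exceeds the sum
of the smaller ones by at most $1$. So it has a subset $D$ with sum $b$. Choose a
permutation with descent set $D$ in which the positions $3,\dots,m-2$ carry an interval of
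values, with the least in position $3$ and the greatest in position $m-2$. This is possible
because $3,m-3\notin D$. Exchanging these two entries creates descents at $3$ and $m-3$ and
changes no others, so it raises $\maj$ from $b$ to $b+m$.
\end{proof}

\begin{lem}\label{skeleton}
For every $a$ there are a transversal $T_a$, obtained from $\Lambda_a$ by replacing $m$
boards, and a connected set $K_a\subseteq T_a$ with $|K_a|\leq4(m-1)!$, such that every
board of $T_a$ lies in $K_a$ or is adjacent to a board of $K_a$.
\end{lem}

\begin{proof}
The hexagons join centers with the same last letter, so we need to pass between different
last letters. For a letter $z$, a \emph{$z$-bridge} is a board $y$ with the following
properties. Its type is not in $C_a$. It is adjacent to boards $w[1]$ and $w'[3]$, where
$w,w'\in C_a$ end in $z+1$ and $z$ (modulo $m$), and neither of these boards has the type
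of $y$.

We claim that there are $z$-bridges of at least $2^{m/2-3}$ types. By shifting we may take
$z=m-3$. Consider $v\in S_{m-1}$ with
$$v_1=m-2,\quad v_2=1,\quad v_3=m-3,\quad v_{m-1}=m-1,\quad\maj(v)\equiv a+1.$$
Apart from the congruence, the descents of $v$ are $1$, $3$ and an arbitrary subset of
$\{4,\dots,m-3\}$. Choose the descents above $m/2$ freely. The sums of three distinct
integers in $[4,m/2]$ cover all residues, so the congruence can then be met. This gives at
least $2^{m/2-3}$ choices of $v$.

Put $y=v\,\blank\,m$. Its type lies in $C_{a+1}$. For $i\in\{1,3\}$, exchanging the blank
with $v_i$ gives $w[i]$, where $w$ arises from $v$ by replacing $v_i$ with $m$ and appending
$v_i$. The descents of $w$ are those of $v$ together with $m-1$, so $w\in C_a$. The types of
$w[i]$ and $y$ differ in position $m-1$. This proves the claim.

Call two types \emph{close} if one is obtained from the other by at most three operations
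of deleting a letter and reinserting it. Each type is close to at most $m^6$ types, and
boards at distance at most three have close types. By the claim we can choose a $z$-bridge
for each $z$ so that no two have close types. Let $T_a$ be obtained from $\Lambda_a$ by
substituting each bridge for the board of the same type.

No center is removed, and neither is either of the two specified neighbors of a bridge.
Each hexagon \eqref{eq:hex} loses at most one board, so its two centers remain joined by a
path of length three. By Lemma \ref{transp}, these paths and the paths of length four
through the bridges connect all the centers. Choose $(m-1)!-1$ of the paths which already
do so, and let $K_a$ be their union together with the bridges. All bridges but at most one
are needed in the paths, and each is adjacent to a board that is adjacent to a center; add
that board as well if necessary. Then $K_a$ is connected, and
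$|K_a|\leq3(m-1)!+3m\leq4(m-1)!$. Every other board of $T_a$ is adjacent to a center.
\end{proof}

\subsection*{Reaching the skeleton}
Let $H$ be the set of even numbers in $[m-1]$, let $h=|H|$, and let
$$B=\{w[i]\mid w\in S_m,\ i\in H\}$$
be the set of boards whose blank lies in $H$. It contains $h$ boards of each type, and each
of its boards has $h-1$ neighbors in $B$. Given $a$, call a board \emph{free} if its type
does not occur in $K_a$. Call $x\in B$ \emph{anchored} if there is a path $x,y,t$ in $B$
with $x$ and $y$ free and $t\in T_a$.

\begin{lem}\label{anchor}
For a suitable $a=a(m)$, a proportion $1-o(1)$ of the boards in $B$ are anchored.
\end{lem}

\begin{proof}
Choose $a$, $w\in S_m$ and $i\in H$ independently and uniformly. It is enough to show that
$x=w[i]$ is anchored with probability $1-o(1)$. Let $r\in\{0,\dots,m-1\}$ be the residue of
$a-\maj(w)$. It is uniform and independent of $(w,i)$.

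Let $J$ be the set of multiples of $4$ in $[1,\sqrt m]$. For $j\in J$ put $k_j=r-j$ if $r$
is even, and $k_j=r-j+1$ if $r$ is odd. With probability $1-O(m^{-1/2})$, the numbers $i$,
$j$ and $k_j$ (for $j\in J$) all lie in $H$ and differ pairwise by at least $3$. Condition
on values of $r$ and $i$ for which this holds.

Generate $w$ as the pattern of independent uniform variables $\xi_1,\dots,\xi_m$ in
$[0,1]$. For $j\in J$ and $k=k_j$, let $A_j$ be the event that
\begin{enumerate}
\item[(i)] $\xi_{j-1}<\xi_j<\xi_{j+1}<\xi_{k-1}<\xi_k<\xi_{k+1}$;
\item[(ii)] neither $\xi_{i-1}$ nor $\xi_{i+1}$ lies between $\xi_i$ and $\xi_j$;
\item[(iii)] $\xi_i>\xi_{k+1}$ if $r$ is even, and $\xi_i<\xi_{k-1}$ if $r$ is odd.
\end{enumerate}
Given $\xi_{i-1},\xi_i,\xi_{i+1}$, these events are independent. Each has conditional
probability at least $\theta$, where $\theta$ is an almost surely positive function of
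those three variables that does not depend on $m$. So the probability that no $A_j$ occurs
is at most $\Ex(1-\theta)^{|J|}$, which tends to $0$.

Let $y_j$ be obtained from $x$ by exchanging the blank with the letter in position $j$, and
let $t_j$ be obtained from $y_j$ by exchanging it with the letter in position $k$. Then
$t_j=w'[k]$, where $w'$ agrees with $w$ except that
$$w'_i=w_j,\qquad w'_j=w_k,\qquad w'_k=w_i.$$
On $A_j$, the descents of $w'$ are those of $w$ and two more. One is $j$. The other is $k$
if $r$ is even and $k-1$ if $r$ is odd. So $\maj(w')=\maj(w)+r$, and $t_j\in\Lambda_a$.

Now drop the conditioning. Given $a$ and $i$, the types of $x$ and of each $y_j$ with
$j\neq i$ are uniform on $S_m$. So all these boards are free except with probability at
most $4(|J|+1)/m=o(1)$. Finally, only $O(m^3)$ of the $h\,m!$ boards in $B$ are within two
steps of $\Lambda_a\setminus T_a$. Outside these exceptional events, $x$ is anchored.
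\end{proof}

\subsection*{Many links}
It remains to select one board of each type in such a way that adjacent boards are often
selected together. We borrow the device of min-wise hashing \cite{broder}.

\begin{proof}[Proof of Theorem \ref{count}]
Fix $a$ as in Lemma \ref{anchor}. The \emph{frame} of a board in $B$ is the list of its
letters in the positions outside $H$. Adjacent boards in $B$ have the same frame. On the
other hand, the $h$ boards in $B$ of a given type $u$ have different frames. Indeed, if two
of them have their blanks at $i<i'$, then the odd position $i+1$ holds $u_i$ in the first
and $u_{i+1}$ in the second.

Order all frames uniformly at random. Among the boards in $B$ of each type, \emph{select}
the one whose frame comes first. Four boards with a common frame are all selected with
probability at least $1/(4h)$, since that frame need only be first among at most $4h$
frames.

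The set $B$ contains $m!\,h(h-1)/2$ adjacent pairs. Since each board has the same number of
neighbors in $B$, a proportion $1-o(1)$ of these pairs consist of two anchored boards. For
each such pair $\{x,x'\}$ fix a path $x,y,t$ showing that $x$ is anchored, and call the pair
\emph{successful} if $x',x,y,t$ are all selected. Fix an order of the frames for which the
number of successful pairs is at least its expectation, and so at least
$$(1-o(1))\,\frac{m!\,h(h-1)}{2}\cdot\frac1{4h}=\left(\frac1{16}-o(1)\right)n!.$$

Let $T$ be the union of $K_a$ with the sets $\{x',x,y,t\}$ of all successful pairs. It is
connected, since each $t$ lies in $K_a$ or next to it. Its boards have distinct types. To
see this, note that distinct selected boards have distinct types, that $x'$, $x$ and $y$ are
free, and that $t\in T_a$ is either free or in $K_a$. For each type missing from $T$, add
the board of that type in $T_a$, which is adjacent to $K_a$.

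The result is a connected transversal with at least $(1/16-o(1))n!$ adjacent pairs. Since
$(3n)^{m!}=2^{o(n!)}$, Lemma \ref{reduce} finishes the proof.
\end{proof}

\section{Open Questions}\label{open}

\subsection*{The cost of drift}
The bounds on $\log(1/p_n)$ in Theorem \ref{random} differ by a polynomial factor. For the
random walk, the recurrence in Lemma \ref{block} decays at a rate of order $n^{-2}$ per
step. We do not know whether tours behave in the same way.

\begin{question}
Is $\log(1/p_n)$ of order $n!/n^2$?
\end{question}

\subsection*{Alphabets}
Theorem \ref{count} and \eqref{eq:johnson} place every limit point of $U(n)^{1/n!}$ in the
interval $[2^{1/16},2]$.

\begin{question}
Does $U(n)^{1/n!}$ converge, and if so, to what?
\end{question}

The least number of letters needed to realize a tour is the number of vertices in a longest
path of the acyclic digraph in the proof of Proposition \ref{criterion}. Our arguments show
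that this number is almost always defined, but they give no useful estimate for it.

\begin{question}
Can almost every tour of $G_{n-1}$ be realized with a number of letters that is polynomial
in $n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{best}
T.~van Aardenne-Ehrenfest and N.~G.~de Bruijn, \emph{Circuits and trees in oriented linear
graphs,} Simon Stevin 28 (1951) 203--217.

\bibitem{abllp}
A.~Abrams, E.~Babson, H.~Landau, Z.~Landau, and J.~Pommersheim, \emph{Distributions of
order patterns of interval maps,} arXiv preprint, March 2010.

\bibitem{azuma}
K.~Azuma, \emph{Weighted sums of certain dependent random variables,} T\^ohoku Math.~J.~19
(1967) 357--367.

\bibitem{broder}
A.~Z.~Broder, \emph{On the resemblance and containment of documents,} in Compression and
Complexity of Sequences 1997, IEEE, 21--29.

\bibitem{cdg}
F.~Chung, P.~Diaconis, and R.~Graham, \emph{Universal cycles for combinatorial structures,}
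Discrete Math.~110 (1992) 43--59.

\bibitem{johnson}
J.~R.~Johnson, \emph{Universal cycles for permutations,} Discrete Math.~309 (2009)
5264--5270.

\bibitem{klss}
R.~Kirsch, B.~Lidick\'y, C.~Sibley, and E.~Sprangel, \emph{Shortened universal cycles for
permutations,} arXiv:2204.02910.

\bibitem{kss}
R.~Kirsch, C.~Sibley, and E.~Sprangel, \emph{Graph universal cycles: compression and
connections to universal cycles,} arXiv:2209.14198.

\bibitem{kq}
S.~Kitaev and D.~Qiu, \emph{On shortening universal words for multi-dimensional
permutations,} arXiv:2603.01005.

\bibitem{lev}
V.~I.~Levenshtein, \emph{On perfect codes in deletion and insertion metric,} Discrete
Math.~Appl.~2 (1992) 241--258.

\bibitem{maurey}
B.~Maurey, \emph{Construction de suites sym\'etriques,} C.~R.~Acad.~Sci.~Paris S\'er.~A--B
288 (1979) A679--A681.

\bibitem{rw}
F.~Ruskey and A.~Williams, \emph{An explicit universal cycle for the $(n-1)$-permutations
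of an $n$-set,} ACM Trans.~Algorithms 6 (2010), Article 45.

\end{thebibliography}
\end{document}
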